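\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\p}{\#p}
\newcommand{\bO}{\overline{\Omega}}

\title[Arctic curves on arbitrary polygons]{Arctic curves of periodic dimer models on arbitrary polygons}
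\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the arctic curve of a doubly (quasi-)periodic dimer model is algebraic on every polygon whose sides carry extremal boundary values, and we compute its degree. Nothing is assumed about the weights, the order of the sides or the connectivity of the polygon. The degree is twice the number of cusps plus twice the Euler characteristic of the rough region. The main step is to show that the rough region is always a finite branched cover of one half of the spectral curve. For polygons with cyclically ordered sides in general position we determine the number of sheets. As an application we show that, for arbitrary periodic weights, the hexagon admits exactly three types of arctic curves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
The height function of a large dimer model with doubly periodic weights concentrates around a \emph{limit shape}, which minimizes a surface tension functional \cite{CKP}, \cite{KOS06}, \cite{Ku}. The surface tension is encoded by a spectral curve $\cR$. If the domain is a polygon bounded by zig-zag paths, one expects it to split into frozen, rough and smooth regions, separated by an algebraic \emph{arctic curve}.

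Kenyon and Okounkov \cite{KO07} described this curve for uniform lozenge tilings of polygons with cyclically ordered sides (see also \cite{Hu}). For general weights, Astala, Duse, Prause and Zhong \cite{ADPZ} proved that the arctic curve is algebraic, and classified its singularities, \emph{provided} that the gradient of the limit shape is a proper map on the rough region. They verified properness for oriented polygonal boundary conditions. Explicit parametrizations in the presence of smooth regions have been found for the Aztec diamond \cite{BB23}, \cite{BB24}, for certain weights on the hexagon \cite{BB24}, \cite{vHK}, and recently for astroidal domains \cite{BBG}.

The degree of the arctic curve was computed by Piorkowski \cite{Pi}. If $\cR$ has genus $g$ and carries $\p$ distinct angles, he showed that for the Aztec diamond it equals
\begin{align}\label{d0}
d_0=6g+2\cdot\p-6.
\end{align}
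He also treated the two families of hexagon models from \cite{BB24}, and found that they obey two different formulas. His method starts from a meromorphic differential whose multiple zeros trace out the arctic curve. Two problems were left open: to obtain such a differential for general domains \cite[Rmk.~2.2]{Pi}, and to list the double covers of $\cR$ that the hexagon can produce \cite[Sect.~5.3]{Pi}.

\medskip

In this paper we solve both problems and find the degree for all weights and all polygons with extremal boundary values. For a simply connected polygon the answer can be read off from a picture:
\begin{align}\label{Formula}
\textbf{degree}=2\cdot\big(\#\textbf{cusps}+\#\textbf{rough regions}-\#\textbf{smooth regions}\big).
\end{align}
For instance, \eqref{Formula} gives $2(0+1-0)=2$ for the arctic circle, $2(4+1-1)=8$ for the two-periodic Aztec diamond, and $2(6+1-1)=12$ for the $3\times3$-periodic hexagon of \cite{vHK}. We show that the rough region is a branched cover of one half of $\cR$. If this cover has $D$ sheets and $b$ branch points, then also
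\begin{align}\label{Formula2}
\textbf{degree}=D\,d_0+2b.
\end{align}
The three formulas of \cite{Pi} are the cases $(D,b)=(1,0)$, $(2,0)$ and $(2,1)$. In particular, the properness required in \cite{ADPZ} holds without any orientation condition.

Our method is to replace the variational problem by uniformly elliptic ones that agree with it on most rough slopes. For these we count the points with a given slope by a topological argument. The resulting fibers are the roots of a polynomial with holomorphic coefficients, and we pass to the limit in this polynomial.

Several ingredients come from earlier work. The complex Burgers equation and the use of the dual curve are due to \cite{KO07}. Its linearization, the reflection across the arctic curve and the local description of that curve appear in \cite{ADPZ}. Elliptic approximation and length--area estimates were used for this problem by De Silva and Savin \cite{DS}. Bounding the number of saddle points by the number of boundary maxima is a classical idea, see \cite{Al}. The critical values in Section \ref{Sect:Cyclic} are the tangent plane intercepts of Kenyon and Prause \cite{KP}. Cusps were counted through the turning of the tangent in \cite{BB23}.

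\subsection{Overview of the paper}
Section \ref{Sect:Models} describes the models and states the two main results, Theorems \ref{Main} and \ref{Cyclic}. In Section \ref{Sect:Reg} we study the regularized problems. In Section \ref{Sect:Construction} we pass to the limit and construct the cover of the spectral curve. Section \ref{Sect:Arctic} contains the proofs of the main results and the applications to the Aztec diamond, astroidal domains and the hexagon.

\section{(Quasi-)periodic dimer models on polygons}\label{Sect:Models}
\subsection{Spectral data}
Let $N\subset\R^2$ be a compact convex polygon with nonempty interior $N^\circ$. Let $\cG=\{q_1,\dots,q_g\}\subset N^\circ$ be the set of smooth slopes, and let $N_*=N^\circ\setminus\cG$ be the set of rough slopes. The surface tension $\sigma$ is convex and continuous on $N$, and smooth with positive definite Hessian on $N_*$. We use only the following further properties of the model.

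\begin{hypothesis}\label{Hyp}
There is an M-curve $\cR$ of genus $g$, whose real ovals $X_0,\dots,X_g$ divide it into open halves $\cR_\pm$, and there are real meromorphic differentials $\eta_1,\eta_2$ on $\cR$ such that:
\begin{enumerate}[(i)]
\item The poles of $\eta_1,\eta_2$ are simple and lie on $X_0$. The two differentials have no common zero, and $\gamma=\eta_2/\eta_1$ has positive imaginary part on $\cR_+$.
\item Suitable primitives $\zeta_j=\int\eta_j$ are single-valued on $\cR_+$, and
\[
s=\tfrac1\pi(\im\zeta_1,\im\zeta_2)\colon\cR_+\to N_*
\]
is a diffeomorphism, under which $X_0$ corresponds to $\partial N$ and $X_i$ to $q_i$. Moreover, $\nabla\sigma\circ s=(-\re\zeta_2,\re\zeta_1)$.
\end{enumerate}
\end{hypothesis}

This holds for \emph{all} positive doubly periodic weights with a two-dimensional Newton polygon $N$. Indeed, the spectral curve is a possibly singular Harnack curve in the variables $z,w$. One takes for $\cR$ its normalization and sets $\eta_1=dw/w$, $\eta_2=-dz/z$, see \cite{KOS06}, \cite{KO06}, \cite{KO07}, \cite{Mi}, \cite{MR}. The hypothesis also holds for quasi-periodic Fock weights, see \cite{Kr}, \cite{BBS}, \cite{BB24}.

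We write $\p$ for the number of points that are poles of $\eta_1$ or $\eta_2$ (the angles), and define $d_0$ by \eqref{d0}. Counting the zeros of a generic linear combination of $\eta_1,\eta_2$ gives
\begin{align}\label{deggamma}
\deg\gamma=2g-2+\p.
\end{align}

\subsection{Tight polygons}
Put $\ell_q(x)=\langle q,x\rangle$, and let $H(\tau)=\max_{q\in N}\langle q,\tau\rangle$ be the largest slope that a height function can have in the direction $\tau$.

Let $\Omega\subset\R^2$ be a bounded domain whose boundary consists of finitely many disjoint Jordan curves. We assume that these are made of finitely many smooth arcs, the \emph{sides}, which meet at \emph{corners} with interior angles in $(0,2\pi)$. Let $h_0$ be a Lipschitz function on $\bO$ with $\nabla h_0\in N$ almost everywhere. It may have additive monodromy around the holes of $\Omega$.

\begin{definition}
The pair $(\Omega,h_0)$ is a \emph{tight polygon} if $h_0$ is smooth along each side, and each side has an orientation whose unit tangent $\tau$ satisfies $\partial_\tau h_0=H(\tau)$. A corner is a \emph{sink} if both of its sides point into it, and a \emph{source} if both point away from it. We denote the number of sinks by $M$.
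\end{definition}

A boundary made of zig-zag paths leads to straight sides, each with $\tau$ equal to the outer normal $\nu_e$ of an edge $e$ of $N$. We call $e$ the \emph{type} of the side. The types may come in any order. Curved sides are allowed because they will be useful in Section \ref{Sect:Cyclic}.

The limit shape $h$ minimizes $\int_\Omega\sigma(\nabla h)$ among Lipschitz functions with $\nabla h\in N$ and $h-h_0=0$ on $\partial\Omega$. The \emph{rough region} $\cL$ is the largest open subset of $\Omega$ on which $h$ is $C^1$ with $\nabla h\in N_*$, and the \emph{arctic curve} is $\AC=\partial\cL$. Thus, as in \cite{ADPZ} and \cite{BB24}, the phases are defined through the limit shape. Since $\sigma$ is strictly convex in $N^\circ$, two minimizers have the same gradient at almost every point where one of the gradients lies in $N^\circ$. Hence the phases do not depend on the choice of minimizer.

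\subsection{Statement of the results}
\begin{theorem}\label{Main}
Assume Hypothesis \ref{Hyp} and let $(\Omega,h_0)$ be any tight polygon.
\begin{enumerate}[(i)]
\item Outside $\cL$ we have $\nabla h\in\partial N\cup\cG$ almost everywhere. The map $\nabla h\colon\cL\to N_*$ is a proper branched covering. Its number of sheets satisfies
\[
D\le M-\chi(\Omega),
\]
and its number $b$ of branch points, counted with multiplicity, is finite.
\item The boundary of each component of $\cL$ is exactly the real zero set of an irreducible polynomial, and different components give different polynomials. Their product $A$ is the polynomial of least degree vanishing on $\AC$, and
\[
\deg A=D\,d_0+2b=2\cdot\#\mathrm{cusps}+2\chi(\cL).
\]
\item Let $\Omega$ be simply connected and $\cL\neq\emptyset$. Then the holes of the components of $\cL$ are exactly the smooth regions, so that \eqref{Formula} holds. Moreover $b\le D-1$, and therefore
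\[
D\,d_0\le\deg A\le D(d_0+2)-2\le(M-1)(d_0+2)-2.
\]
\end{enumerate}
\end{theorem}

Here $\chi$ is the Euler characteristic, and $D=b=0$, $A=1$ if $\cL$ is empty. The last bound in (iii) is attained by the Aztec diamond and by the ramified hexagon, see Section \ref{Sect:Examples}.

For the polygons of Kenyon--Okounkov type we can determine $D$.

\begin{definition}
Let $N$ have $k$ edges. A simply connected tight polygon is \emph{cyclic of order $m$} if it has $km$ straight sides whose types, read counterclockwise along $\partial\Omega$, run $m$ times clockwise through the edges of $N$. The graph of $h_0$ over each side spans a line in $\R^3$. The polygon is in \emph{general position} if no point of $\bO\times\R$ lies on $k$ of these lines with pairwise different types.
\end{definition}

\begin{theorem}\label{Cyclic}
For a cyclic polygon of order $m$ in general position we have $D=m=M-1$, whatever the weights. Furthermore, the line through each side is tangent to the arctic curve.
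\end{theorem}

\section{The regularized problem}\label{Sect:Reg}
\subsection{Approximation}
Fix increasing compact sets $K_n\subset N_*$ whose interiors exhaust $N_*$.

\begin{lemma}\label{LemSigma}
There are smooth functions $\sigma_n$ on $\R^2$ with $c_nI\le\nabla^2\sigma_n\le C_nI$, $c_n>0$, such that $\sigma_n=\sigma$ near $K_n$, $\sigma_n\le\sigma+1/n$ on $N$, and
\[
\sigma_n(q)\ge n\dist(q,N)^2-C(1+|q|)
\]
with $C$ independent of $n$.
\end{lemma}
\begin{proof}
Take a compact $K'\subset N_*$ containing $K_n$ in its interior. For small $\delta>0$ the paraboloids
\[
q\mapsto\sigma(q')+\langle\nabla\sigma(q'),q-q'\rangle+\delta|q-q'|^2,\qquad q'\in K',
\]
lie below $\sigma$ on $N$. Let $\widetilde\sigma$ be their supremum plus $n\dist(q,N)^2$. This function is uniformly convex, equals $\sigma$ on $K'$, and is at most $\sigma$ on $N$. It is the sum of a Lipschitz function and a function with bounded Hessian. Its mollifications therefore have Hessians bounded from above and below, and they converge to $\sigma$ in $C^2$ on compact subsets of the interior of $K'$. Glue a fine mollification to $\sigma$ with a cutoff that is supported in this interior and equals $1$ near $K_n$.
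\end{proof}

Let $h_n$ minimize $\int_\Omega\sigma_n(\nabla h_n)$ in $h_0+W^{1,2}_0(\Omega)$. By standard elliptic theory \cite{GT}, $h_n$ is continuous on $\bO$, smooth on $\bO$ away from the corners, and solves
\begin{align}\label{EL}
\operatorname{div}\nabla\sigma_n(\nabla h_n)=\sum_{i,j}(\partial_{ij}\sigma_n)(\nabla h_n)\,\partial_{ij}h_n=0.
\end{align}
In particular, $h_n-\ell_q$ obeys the strong maximum principle for every $q$. Uniform ellipticity gives
\begin{align}\label{QR}
|\nabla^2h_n|^2\le-C_n'\det\nabla^2h_n.
\end{align}
So $\nabla h_n$ is either constant or an orientation reversing quasiregular map. In the second case it is open and discrete, and its Jacobian vanishes only at isolated points, see \cite{AIM}, \cite{Al}. Finally, tightness gives
\begin{align}\label{Side}
\langle\nabla h_n,\tau\rangle=H(\tau),\quad\text{hence}\quad\nabla h_n\notin N^\circ,\qquad\text{on the open sides.}
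\end{align}

\begin{lemma}\label{LemConv}
There is a minimizer $h$ such that, along a subsequence, $h_n-h\to0$ uniformly and weakly in $W^{1,2}$, and $\nabla h_n\to\nabla h$ almost everywhere on $\{\nabla h\in N^\circ\}$.
\end{lemma}
\begin{proof}
Let $E$ be the infimum of the original problem. By Lemma \ref{LemSigma} we have $\limsup\int\sigma_n(\nabla h_n)\le E$ and $\int\dist(\nabla h_n,N)^2\to0$. Hence a subsequence converges weakly to an admissible $h$. The maximum principle and the Courant--Lebesgue lemma make the sequence equicontinuous on $\bO$, so the convergence is also uniform.

We may assume that $\nabla h_n$ generates a Young measure $(\nu_x)$. It is supported in $N$ and has barycenter $\nabla h(x)$. Let $\phi_l$ be the supremum of the tangent planes of $\sigma$ at the points of $K_l$. Then $\phi_l$ is Lipschitz, $\phi_l\le\sigma_n$ for $n\ge l$, and $\phi_l\uparrow\sigma$ on $N$. Letting $n\to\infty$ and then $l\to\infty$ we obtain
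\[
E\le\int_\Omega\sigma(\nabla h)\le\int_\Omega\int\sigma\,d\nu_x\,dx\le E.
\]
So $h$ is a minimizer and Jensen's inequality is an equality almost everywhere. By strict convexity, $\nu_x$ is a point mass for almost every $x$ with $\nabla h(x)\in N^\circ$. This gives convergence in measure on that set, and almost everywhere convergence along a further subsequence.
\end{proof}

From now on $h$ denotes this minimizer.

\subsection{Counting saddle points}
Let $T$ be a compact connected surface with boundary, and let $Z_+,Z_-\subset\partial T$ be disjoint nonempty finite sets. The spaces $V_\pm=H_1(T,Z_\pm;\Z/2)$ have dimensions $|Z_\pm|-\chi(T)$. They are paired by the mod $2$ intersection number, computed after pushing a representative of a class in $V_\pm$ off $Z_\mp$. Disjoint paths have intersection number $0$. In a disk, two paths have intersection number $1$ exactly when their endpoints alternate.

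A \emph{linked system} for a continuous $u\colon T\to\R$ consists of levels $t_1\ge\dots\ge t_r$, paths $\alpha_i$ with endpoints in $Z_+$, and paths $\beta_i$ with endpoints in $Z_-$, such that
\[
u\ge t_i\text{ on }\alpha_i,\qquad u\le t_i\text{ on }\beta_i,\qquad\alpha_i\cdot\beta_i=1,\qquad\alpha_i\cap\beta_j=\emptyset\ \text{ for }i<j.
\]
The second part of the next lemma is a simple instance of the stability of persistence diagrams \cite{CEH}.

\begin{lemma}\label{LemLink}
Every linked system has length $r\le|Z_+|-\chi(T)$. If $u$ and $u'$ have linked systems of length $r=|Z_+|-\chi(T)=|Z_-|-\chi(T)$, then their levels satisfy $|t_i-t_i'|\le\|u-u'\|_\infty$ for all $i$.
\end{lemma}
\begin{proof}
The matrix $(\alpha_i\cdot\beta_j)$ is triangular with unit diagonal. Hence the $\alpha_i$ are linearly independent, and so are the $\beta_j$. This proves the first claim and shows that the pairing is perfect in the situation of the second. If $t_i>t_i'+\|u-u'\|_\infty$, then $\alpha_1,\dots,\alpha_i$ are disjoint from $\beta_i',\dots,\beta_r'$. We would obtain orthogonal subspaces of dimensions $i$ and $r-i+1$, which is impossible. The other inequality follows by symmetry.
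\end{proof}

\begin{lemma}\label{LemCount}
A regular value $q\in N^\circ$ of $\nabla h_n$ has at most $M-\chi(\Omega)$ preimages. If $\Omega$ is simply connected, the values of $u=h_n-\ell_q$ at these preimages are the levels of a linked system for $u$, where $T=\bO$ and $Z_+$, $Z_-$ are the sets of sinks and sources.
\end{lemma}
\begin{proof}
By \eqref{QR} the preimages are nondegenerate saddle points of $u$. Since $q\in N^\circ$, the function $u$ increases strictly along every oriented side. So the local maxima and minima of $u|_{\partial\Omega}$ are the sinks and the sources.

Suppose first that $\Omega$ is simply connected. Take saddle points $y_1,\dots,y_r$ with values $t_1\ge\dots\ge t_r$. Each of the two ascending sectors at $y_i$ lies in a component of $\{u>t_i\}\subset T$. The maximum of $u$ on this component is attained, and by the strong maximum principle it is attained at a point of $Z_+$. Hence there is a path $\alpha_i$ with endpoints in $Z_+$ that passes through $y_i$ along the two ascending sectors, and on which $u>t_i$ except at $y_i$. The descending sectors give $\beta_i$ in the same way. The paths $\alpha_i,\beta_i$ meet only at $y_i$, where they cross, and $\alpha_i\cap\beta_j=\emptyset$ for $i<j$. Now apply Lemma \ref{LemLink}.

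If $\Omega$ has $l\ge1$ holes, cut it into a disk along $l$ disjoint smooth arcs. We choose the arcs so that they avoid the corners and the saddle points, and so that $u$ has finitely many local extrema on them. The cuts define a $\Z^l$-cover of $\bO$, on which $u$ is single-valued. Let $T$ be the union of the copies of the disk indexed by $\{1,\dots,L\}^l$, and let $Z_\pm$ be the sets of local maxima and minima of $u|_{\partial T}$. Then
\[
\chi(T)=L^l\chi(\Omega)+O(L^{l-1}),\qquad|Z_+|=L^lM+O(L^{l-1}),
\]
and every saddle point has $L^l$ lifts to $T$. Apply the previous argument on $T$ and let $L\to\infty$.
\end{proof}

\begin{proposition}\label{PropCover}
The map $\nabla h_n\colon(\nabla h_n)^{-1}(N^\circ)\to N^\circ$ is a proper branched covering with $D_n\le M-\chi(\Omega)$ sheets (possibly $D_n=0$).
\end{proposition}
\begin{proof}
By \eqref{Side} we may assume that $\nabla h_n$ is not constant. Lemma \ref{LemCount}, openness and Sard's theorem show that \emph{every} $q\in N^\circ$ has at most $M-\chi(\Omega)$ preimages. By \eqref{QR} and the area formula, $|\nabla^2h_n|^2$ is integrable over $(\nabla h_n)^{-1}(N^\circ)$.

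In view of \eqref{Side}, properness can only fail at a corner $a$. Fix $q\in N^\circ$ and $\delta>0$ with $\overline B(q,2\delta)\subset N^\circ$, and put $f=\max(0,2\delta-|\nabla h_n-q|)$. Then $\nabla f\in L^2(\Omega)$, and $f$ vanishes on the open sides. For small $r$ the set $I_r=\Omega\cap\partial B(a,r)$ is an arc with endpoints on the sides, so by the Cauchy--Schwarz inequality
\[
\int_0^{r_0}\Big(\sup_{I_r}f\Big)^2\,\frac{dr}{r}\le2\pi\int_\Omega|\nabla f|^2<\infty.
\]
Hence there are radii $r_i\downarrow0$ with $|\nabla h_n-q|>\delta$ on $I_{r_i}$.

Suppose that $|\nabla h_n-q|<\delta$ somewhere in the piece of $\Omega$ between $I_{r_i}$ and $I_{r_{i+1}}$. Then the minimum of $|\nabla h_n-q|$ over this piece is attained in its interior, and by openness it is zero. As $q$ has finitely many preimages, this happens for finitely many $i$ only. So $|\nabla h_n-q|\ge\delta$ near $a$, which proves properness.
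\end{proof}

\section{Construction of the cover}\label{Sect:Construction}
\subsection{The limiting polynomial}
We pass to a subsequence on which $D_n$ has a constant value $D_*$. For $P\in\cR_+$ let $Y_n(P)$ be the multiset of the $D_*$ preimages of $s(P)$ under $\nabla h_n$. Since $\im\gamma(P)>0$, the map $y\mapsto y_1+\gamma(P)y_2$ identifies $\R^2$ with $\C$.

\begin{proposition}\label{PropQ}
Along a subsequence, $Y_n(P)$ converges locally uniformly on $\cR_+$ to a multiset $Y(P)\subset\bO$. The coefficients of
\[
Q(P,t)=\prod_{y\in Y(P)}\big(t-y_1-\gamma(P)y_2\big)
\]
extend to real meromorphic functions on $\cR$.
\end{proposition}
\begin{proof}
Let $U\subset\cR_+$ be open and relatively compact, and take $n$ with $s(U)\subset K_n$. On $(\nabla h_n)^{-1}(s(U))$ put $\rho_n=s^{-1}\circ\nabla h_n$. By Hypothesis \ref{Hyp}(ii), equation \eqref{EL} and the symmetry of $\nabla^2h_n$ are the real and imaginary parts of the complex Burgers equation
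\[
\partial_2(\zeta_1\circ\rho_n)=\partial_1(\zeta_2\circ\rho_n).
\]
So for a local coordinate $w$ on $\cR$, the form $d(w\circ\rho_n)$ is a multiple of $dx_1+\gamma\,dx_2$, where $\gamma$ stands for $\gamma\circ\rho_n$. The same is then true of
\[
d(x_1+\gamma x_2)=dx_1+\gamma\,dx_2+x_2\,d\gamma.
\]
Therefore $x_1+\gamma x_2$ is holomorphic on every local inverse of $\rho_n$. The coefficients of $\prod_{y\in Y_n(P)}(t-y_1-\gamma(P)y_2)$ are thus holomorphic on $U$ off the discrete set of critical values. They are bounded uniformly in $n$, so they are holomorphic on $U$ and form a normal family. A diagonal argument gives $Q$ and $Y$ on $\cR_+$.

Each root $\xi=y_1+\gamma y_2$ satisfies
\begin{align}\label{ImBound}
|\xi|\le C(1+|\gamma|),\qquad|\im\xi|\le C\im\gamma,
\end{align}
because $\Omega$ is bounded. Near a point of an oval where $\gamma$ is finite, the coefficients of $Q$ are therefore bounded and their imaginary parts tend to zero. They extend by Schwarz reflection. Near a pole of $\gamma$ the same argument applies to the symmetric functions of $\xi/\gamma=y_2+y_1/\gamma$.
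\end{proof}

Write $Q=\prod_jQ_j^{\mu_j}$ with distinct monic factors $Q_j$ that are irreducible over the function field of $\cR$. Each $Q_j$ defines a compact connected Riemann surface $\hR_j$, a projection $\rho\colon\hR_j\to\cR$ and a meromorphic function $\xi$ on $\hR_j$ with $Q_j(\rho,\xi)=0$. We use the same letters for $\gamma,\eta_1,\eta_2$ and their pullbacks. By \eqref{ImBound}, the polar divisor of $\xi$ is bounded by that of $\gamma$.

Also by \eqref{ImBound}, all roots of $Q$ over the ovals are real. Hence $Q_j$ is real, and $\hR_j$ has an antiholomorphic involution whose fixed set is the entire preimage of the ovals of $\cR$. This has two consequences. First, $\rho$ and $\gamma$ are unramified on the ovals of $\hR_j$, since otherwise the preimage of the real locus would not be a smooth curve. Second, $\Sigma_j=\rho^{-1}(\cR_+)$ is connected, since the complement of the real locus of $\hR_j$ has at most two components.

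\subsection{Identification of the rough region}
Define the real-analytic map $x=(x_1,x_2)\colon\Sigma_j\to\bO$ by
\begin{align}\label{Defx}
\xi=x_1+\gamma x_2,\qquad\text{so that}\qquad dx_1+\gamma\,dx_2=d\xi-x_2\,d\gamma.
\end{align}
The last form has type $(1,0)$. Thus, in a local coordinate $w$, the function $W=x_1+ix_2$ solves
\[
W_{\bar w}=-\frac{1+i\gamma}{1-i\gamma}\,\overline{W_w}.
\]
The coefficient is smooth and has modulus less than $1$. By the standard theory of Beltrami equations \cite{AIM} there are two possibilities. Either $x$ is constant on $\Sigma_j$, and then $Q_j$ is linear. Or $x$ is open, and its Jacobian vanishes only on a discrete set, at the points of which $x$ is not locally injective. In the first case we call the value of $x$ a \emph{fixed point} of $Y$. Let $\Sigma$ be the disjoint union of the $\Sigma_j$ of the second kind.

\begin{proposition}\label{PropId}
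The map $x$ is a diffeomorphism from $\Sigma$ onto $\cL$, and $\nabla h\circ x=s\circ\rho$. We have $\mu_j=1$ for every $\Sigma_j\subset\Sigma$. Outside $\cL$ we have $\nabla h\in\partial N\cup\cG$ almost everywhere. Finally, $\nabla h_n\to\nabla h$ locally uniformly on $\cL$ minus a finite set.
\end{proposition}
\begin{proof}
By openness $x(\Sigma)\subset\Omega$. Call $P_0\in\Sigma$ \emph{ordinary} if the Jacobian of $x$ does not vanish at $P_0$ and $\prod_jQ_j$ has simple roots over $\rho(P_0)$. All but countably many points are ordinary.

Let $P_0\in\Sigma_j$ be ordinary, and let $B$ be a small closed disk around it, which we identify with $\rho(B)$. Then $x|_B$ is an embedding. Moreover, $x(B)$ has a neighbourhood $O$ with $\overline O\subset\Omega$ such that, for $P\in B$, the only point of $Y(P)$ in $\overline O$ is $x(P)$. Put $F_n=O\cap(\nabla h_n)^{-1}(s(B))$. By Proposition \ref{PropQ}, for large $n$ the set $F_n$ is compact, it contains $\mu_j$ points of $Y_n(P)$ for each $P\in B$, and
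\begin{align}\label{Close}
\sup_{y\in F_n}|y-x(\rho_n(y))|\to0.
\end{align}
Let $V$ be a disk around $x(P_0)$ whose closure lies in the interior of $x(B)$. The boundary of $F_n$ is mapped into $\partial B$ by $\rho_n$, so by \eqref{Close} it eventually misses $V$. As $F_n$ meets $V$, we obtain $V\subset F_n$. Now \eqref{Close} says that $\rho_n\to(x|_B)^{-1}$ uniformly on $V$. Hence $\nabla h_n\to\nabla h=s\circ(x|_B)^{-1}$ uniformly on $V$. The Brouwer degree of $\rho_n|_V$ at $P_0$ is $\pm\mu_j$ and that of the limit is $\pm1$, so $\mu_j=1$.

Suppose that $x(P)=x(P')$ with $P\ne P'$. Disjoint neighbourhoods of $P$ and $P'$ have images that share an open set, so we may assume that both points are ordinary. Then $s(\rho(P))=\nabla h(x(P))=s(\rho(P'))$, and consequently $\xi(P)=\xi(P')$. This forces $P=P'$, a contradiction. So $x$ is injective, and therefore a diffeomorphism onto an open set. In particular, only finitely many points are not ordinary. The identity $\nabla h\circ x=s\circ\rho$ holds off these points, hence everywhere, and $x(\Sigma)\subset\cL$.

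If $\nabla h_n(y)\to\nabla h(y)=s(P)$ for some $P\in\cR_+$, then $y\in Y(P)$. So $y\in x(\Sigma)$ unless $y$ is one of the finitely many fixed points. By Lemma \ref{LemConv}, almost every point with $\nabla h\in N_*$ therefore lies in $x(\Sigma)$. In particular, any $y\in\cL$ is a limit of points $x(P_i)$, and then $s(\rho(P_i))\to\nabla h(y)\in N_*$. Thus the $P_i$ accumulate in $\Sigma$, and $y\in x(\Sigma)$.
\end{proof}

The map $\rho\colon\Sigma\to\cR_+$ is proper and has finitely many branch points. Its number of sheets is
\begin{align}\label{DD}
D=D_*-\#\{\text{fixed points of $Y$, with multiplicity}\}\le M-\chi(\Omega).
\end{align}
This proves Theorem \ref{Main}(i).

\section{Results on arctic curves}\label{Sect:Arctic}
\subsection{The algebraic equation and its degree}
Let $\cL_j=x(\Sigma_j)$ be a component of $\cL$. Let $D_j$ and $b_j$ be the numbers of sheets and branch points of $\rho|_{\Sigma_j}$, and let $n_j$ be the degree of $\gamma$ on $\hR_j$. By \eqref{deggamma} and the Riemann--Hurwitz formula,
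\begin{align}\label{RH}
n_j=D_j(2g-2+\p),\qquad\chi(\cL_j)=\tfrac12\chi(\hR_j)=D_j(1-g)-b_j.
\end{align}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Consider the lines $\Lambda(P)=\{y_1+\gamma(P)y_2=\xi(P)y_0\}$ in $\C P^2$ and their envelope
\[
\Gamma=[\,d\gamma:\xi\,d\gamma-\gamma\,d\xi:d\xi\,]\colon\hR_j\to\C P^2,\qquad C_j=\Gamma(\hR_j).
\]

\emph{Step 1: The degree of $\Gamma$.} The function $\gamma$ has $n_j$ poles. They lie on the ovals and are therefore simple. At such a pole write $\gamma=1/t$ and $\xi=f(t)/t$ with $f$ holomorphic. The three differentials become
\[
-t^{-2}dt,\qquad-f'\,t^{-2}dt,\qquad(tf'-f)\,t^{-2}dt.
\]
So a generic linear combination has $n_j$ double poles and no other poles. The differentials have no common zero. Indeed, $d\gamma\ne0$ on the ovals. On $\Sigma_j$ we have $d\xi-x_2\,d\gamma\neq0$ by \eqref{Defx}, since $x$ is a diffeomorphism, and the other half of $\hR_j$ follows by symmetry. Hence a generic line pulls back under $\Gamma$ to
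\begin{align}\label{Pl}
2n_j-\chi(\hR_j)=2n_j-2\chi(\cL_j)=D_jd_0+2b_j
\end{align}
points, where we used \eqref{RH}.

\emph{Step 2: Real points.} We have $x_2=\im\xi/\im\gamma$, which tends to $d\xi/d\gamma$ at the ovals. Therefore $x$ extends continuously to the ovals, where it agrees with $\Gamma$. (At a pole of $\gamma$, exchange the roles of $x_1$ and $x_2$.) As $x$ is a homeomorphism from $\Sigma_j$ onto $\cL_j$, the image of the ovals is $\partial\cL_j$. In particular $\Gamma$ is not constant, and $C_j$ is an irreducible real algebraic curve.

Suppose that $y\in\R^2$ equals $\Gamma(P)$ for some $P$ off the ovals. We may take $P\in\Sigma_j$. Then $\xi=y_1+\gamma y_2$ and $d\xi=y_2\,d\gamma$ at $P$. The first equation gives $y=x(P)$, and then the second contradicts $d\xi-x_2\,d\gamma\ne0$. Hence $C_j\cap\R^2=\partial\cL_j$.

\emph{Step 3: Birationality.} For generic $P$ the tangent line of $C_j$ at $\Gamma(P)$ is $\Lambda(P)$. If $P$ or its conjugate lies in $\Sigma$, then $\Lambda(P)$ determines $P$. Indeed, the sign of $\im\gamma(P)$ determines the half, the only real point of the line is the image under $x$, and $x$ is injective on $\Sigma$. So $\Gamma$ is birational onto $C_j$, and the curves $C_j$ are pairwise distinct. Thus \eqref{Pl} is the degree of $C_j$. A polynomial vanishing on $\AC$ vanishes at infinitely many points of each $C_j$, so it is divisible by the product $A$ of their equations. Summing \eqref{Pl} over $j$ gives $\deg A=Dd_0+2b$.

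\emph{Step 4: Cusps.} Let $P$ lie on an oval. After an orientation preserving affine change of the coordinates $x$ we may assume $x(P)=0$ and $\gamma(P)=0$. Then $\gamma$ is a local coordinate, and $\xi=a\gamma^r+O(\gamma^{r+1})$ with $a\in\R\setminus\{0\}$ and $r\ge2$. Near $P$, the set $\{x_2=0\}=\{\im\xi=0\}\subset\Sigma_j$ consists of $r-1$ arcs issuing from $P$. On them $x_1=\xi$, with alternating signs. Since $x$ is injective, $r\le3$.

The boundary is parametrized by $(\xi-\gamma\xi',\xi')$ with $\gamma$ real. For $r=2$ this is $(-a\gamma^2,2a\gamma)$ to leading order. The curve is smooth and bends towards $\cL_j$, because $x_1$ has the sign of $-a$ on the single arc. For $r=3$ it is $(-2a\gamma^3,3a\gamma^2)$ to leading order. This is an ordinary cusp. Its interior angle is $2\pi$, because the two arcs cover both sides of the origin on the $x_1$-axis.

The normal direction of the boundary is $(1,\gamma)$, and $\gamma$ wraps the ovals $n_j$ times around $\R P^1$. So the smooth part of the boundary has total curvature $\pi n_j$, while each cusp contributes $-\pi$. By the Gauss--Bonnet formula, $\partial\cL_j$ has $n_j-2\chi(\cL_j)$ cusps. Together with \eqref{Pl} this gives $\deg A=2\cdot\#\mathrm{cusps}+2\chi(\cL)$.
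\end{proof}

We can now supply the differential asked for in \cite[Rmk.~2.2]{Pi}. We use the conventions of \cite[Sect.~3]{Pi}, according to which a drop in the order of a pole counts as a zero.

\begin{corollary}
Put $\eta_0=-\xi\eta_1$ on $\hR_j$ and $\be=y_0\eta_0+y_1\eta_1+y_2\eta_2$. Remove from the zero divisor of $\be$ its stationary part, which is the ramification divisor of $\rho$. Then $(y_1,y_2)\in\R^2$ lies on $\partial\cL_j$ if and only if the remaining divisor has a multiple point for $y_0=1$. The corresponding $\be$-discriminant is the irreducible equation of $C_j$.
\end{corollary}
\begin{proof}
We have $\be=(y_1+\gamma y_2-\xi y_0)\eta_1$. So the remaining divisor is the pullback of the line $\{y_1+\gamma y_2=\xi y_0\}$ under the map $(\gamma,\xi)$, and it has degree $n_j$. It has a multiple point at $P$ exactly when $[y_0:y_1:y_2]=\Gamma(P)$. By \cite[Thm.~4.5]{Pi} the discriminant vanishes exactly on this locus $C_j$, and it has degree $2n_j-\chi(\hR_j)$. By \eqref{Pl} this is $\deg C_j$.
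\end{proof}

\subsection{Simply connected polygons}
\begin{proof}[Proof of Theorem \ref{Main}(iii)]
Let $\kappa_0\subset N_*$ be a Jordan curve running close to $\partial N$. For $i\ge1$ let $\kappa_i$ be the circle of small radius $\varepsilon$ around $q_i$. The preimage of $\kappa_i$ under $\nabla h$ consists of Jordan curves $J\subset\cL$, one for each oval over $X_i$. Each $J$ cuts off an annular end of some $\cL_j$, and $\nabla h_n\to\nabla h$ uniformly on $J$. One end of $\cL_j$ lies outside its curve. The others lie inside their curves and correspond to the holes of $\cL_j$. Since $\Omega$ is simply connected, it contains the interior of every $J$.

Suppose that an inner end lies over $X_0$, and orient its curve $J$ counterclockwise. The end is then on the left of $J$. As $\nabla h$ reverses orientation, $\partial N$ is on the right of the image curve. So $\nabla h(J)$ has positive winding number around the points enclosed by $\kappa_0$. But the winding numbers of $\nabla h_n(J)$ are nonpositive by \eqref{QR}. This is a contradiction. Hence the outer end is the only one over $X_0$.

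Now let $J$ belong to an inner end over $X_i$ with $i\ge1$. Since $\nabla h_n$ is open, $|\nabla h_n-q_i|\le\varepsilon+o(1)$ inside $J$. Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\nabla h=q_i$ almost everywhere on the hole.

Conversely, let $y\in\Omega$ be neither a fixed point nor a point of a hole belonging to $q_i$. For small $\varepsilon$ it can be joined to an open side by a path that avoids the fixed points and all the curves over $\kappa_i$. By Proposition \ref{PropQ}, for large $n$ the image of this path under $\nabla h_n$ misses $\kappa_i$. By \eqref{Side} it ends outside $\kappa_i$, so $|\nabla h_n(y)-q_i|>\varepsilon$. Lemma \ref{LemConv} gives $\nabla h(y)\ne q_i$ for almost every such $y$. Thus the holes make up the set $\{\nabla h\in\cG\}$ up to measure zero, and they are the smooth regions.

It follows that $\chi(\cL)=\#\mathrm{rough}-\#\mathrm{smooth}$, which proves \eqref{Formula}. There are at most $D$ ovals over each $X_i$, so $\#\mathrm{smooth}\le Dg$. By \eqref{RH},
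\begin{align}\label{bcount}
b=(D-\#\mathrm{rough})-(Dg-\#\mathrm{smooth})\le D-1.
\end{align}
The bounds on $\deg A$ follow from parts (i) and (ii).
\end{proof}

\begin{remark}
The preimages of the angles divide the outer boundaries of the $\cL_j$ into $D\cdot\p$ arcs. If we count these arcs as the frozen regions, then \eqref{Formula2} and \eqref{bcount} give
\[
\deg A=6\cdot\#\mathrm{smooth}+2\cdot\#\mathrm{frozen}-6\cdot\#\mathrm{rough}-4b.
\]
This explains the constants $-6$ and $-10$ found in \cite{Pi}.
\end{remark}

\subsection{Cyclic polygons}\label{Sect:Cyclic}
\begin{proof}[Proof of Theorem \ref{Cyclic}]
\emph{Step 1: Rounding the reflex corners.} Consider consecutive sides of types $e,e'$. Let $v$ be the common vertex of $e$ and $e'$, and let $\theta\in(0,\pi)$ be the exterior angle of $N$ at $v$. On both sides $h_0=\ell_v+c$ with the same constant $c$. At a sink or a source the boundary turns by $\pi-\theta$, so the corner is convex. At any other corner it turns by $-\theta$, so the corner is reflex. There are $M$ sinks and $M$ sources, and summing the turning angles gives $2M\pi-2\pi m=2\pi$. Hence $M=m+1$.

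We enlarge $\Omega$ to a domain $\Omega'$ by replacing each reflex corner with a short convex arc in the exterior wedge, joined smoothly to the two sides. On the added pieces we put $h_0=\ell_v+c$. The tangents of the arc lie between $\nu_e$ and $\nu_{e'}$, where $H=\ell_v$. So $\Omega'$ is a tight polygon with the same sinks and sources and with no other corners.

From a point of an added piece one reaches the arc by moving forwards in the direction of the outgoing side, and also by moving backwards in the direction of the incoming side. The constraint $\nabla h\in N$ along these two segments forces every admissible function to equal $\ell_v+c$ on the added piece. Hence the rough region is unchanged. Only finitely many points of $\R^3$ lie on lines of two different types. So if the arcs are short enough, the general position condition also holds over $\overline{\Omega'}$. We now apply Sections \ref{Sect:Reg} and \ref{Sect:Construction} to $\Omega'$.

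\emph{Step 2: $D_*=m$.} At a convex corner, $f=h_n-\ell_v-c$ vanishes on both sides and solves a uniformly elliptic equation in a sector $|\varphi|<\varphi_0<\pi/2$. Take $1<\lambda<\pi/(2\varphi_0)$. The Hessian of $r\cos\lambda\varphi$ has one zero and one negative eigenvalue, so $r^{1+\delta}\cos\lambda\varphi$ is a positive supersolution for small $\delta>0$. Hence $f=O(r^{1+\delta})$, and by rescaled gradient estimates $\nabla f=O(r^\delta)$. Thus $\nabla h_n$ is continuous on $\overline{\Omega'}$ and equals $v$ at the corner.

Define a loop $\psi\colon\partial\Omega'\to\partial N$ that traverses $e$ along each straight side of type $e$ and rests at $v$ along each rounded arc. It winds $m$ times clockwise. By \eqref{Side}, at every boundary point $\psi$ and $\nabla h_n$ lie on a common supporting line of $N$. So they are homotopic in $\R^2\setminus N^\circ$, and $D_n=m$.

\emph{Step 3: A linked system given by the sides.} Fix an edge $e$ and a point $q$ in its relative interior, and put $u=h-\ell_q$. Then $u$ is nonincreasing in the direction $\nu_e$. It increases strictly along the oriented sides of $\Omega$ of types other than $e$. On each of the $m$ sides $S$ of type $e$ it has a constant value $c_S(q)$. After excluding finitely many $q$, we may assume that $c_S(q)=c_{S'}(q)$ only for collinear sides.

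Let $S$ be oriented from $a$ to $b$. If $a$ is reflex, prolong $S$ beyond $a$ through $\Omega$ until it first meets $\partial\Omega$, at a point $a'$. If $a$ is convex, let $a'$ be the midpoint of the other side at $a$. Define $b'$ in the same way. The arcs $[a',a]$ and $[b,b']$ are disjoint, so the four points lie on $\partial\Omega$ in the cyclic order $a',a,b,b'$.

Let $\alpha_S$ be the path $a'ab$, continued at both ends along the orientation of $\partial\Omega$ up to a sink. Let $\beta_S$ be the path $abb'$, continued at both ends against the orientation down to a source. A continuation that starts at the level $c_S$ does not start along a side of type $e$. This is because adjacent sides have different types, and because the prolongations of $S$ run through $\Omega$. Consequently:
\begin{itemize}
\item $u\ge c_S$ on $\alpha_S$, with equality only at points of the line through $S$ that do not come after $b$;
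\item $u\le c_S$ on $\beta_S$, with equality only at points of this line that do not come before $a$.
\end{itemize}
Moreover, apart from their initial points, the continuations of $\alpha_S$ lie in $\{u>c_S\}$ and those of $\beta_S$ lie in $\{u<c_S\}$. So they do not meet, the endpoints of $\alpha_S$ and $\beta_S$ alternate, and $\alpha_S\cdot\beta_S=1$.

Order the sides of type $e$ by decreasing $c_S(q)$, and break ties by their position in the direction $\nu_e$. Then $\alpha_S\cap\beta_{S'}=\emptyset$ whenever $S$ precedes $S'$. We have obtained a linked system for $u$ on $\overline{\Omega'}$ of the maximal length $m=M-1$. Denote its levels by $c_1(q)\ge\dots\ge c_m(q)$.

\emph{Step 4: Conclusion.} For $P\in\cR_+$ let $t_1(P)\ge\dots\ge t_m(P)$ be the numbers $h(y)-\langle s(P),y\rangle$ with $y\in Y(P)$. If $s(P)$ is a regular value of every $\nabla h_n$, then Step 2 and Lemma \ref{LemCount} give linked systems of length $m$ for $h_n-\ell_{s(P)}$, whose levels converge to the $t_i(P)$. Lemmas \ref{LemConv} and \ref{LemLink} now yield
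\begin{align}\label{Pin}
|t_i(P)-c_i(q)|\le C|s(P)-q|.
\end{align}
By Sard's theorem and continuity, this holds for all $P\in\cR_+$.

Suppose that $Y$ has a fixed point $y$. Letting $s(P)\to q$ in \eqref{Pin} shows that $h(y)-\langle q,y\rangle$ is one of the values $c_S(q)$. For some side $S=[a,b]$ of type $e$ we thus have
\begin{align}\label{OnLine}
h(y)-\langle q,y\rangle=h_0(a)-\langle q,a\rangle
\end{align}
for infinitely many $q\in e$. It follows that $y-a=t\nu_e$ and $h(y)-h_0(a)=tH(\nu_e)$ for some $t\in\R$. In other words, $(y,h(y))$ lies on the line spanned by the graph of $h_0$ over $S$. Since $e$ was arbitrary, this contradicts general position. So there are no fixed points, and $D=m$ by \eqref{DD}.

It remains to prove tangency. On $X_0$ the map $s$ is locally constant away from the angles. At an angle its cluster set is a segment of $\partial N$ parallel to the vector of residues of $(\eta_1,\eta_2)$. These segments cover $\partial N$, so there is an angle $P_0$ whose segment lies in $e$. At the preimages of $P_0$ the tangent line $\Lambda$ is perpendicular to the vector of residues, hence parallel to $\nu_e$. Now let $P\to P_0$ in \eqref{Pin}, with $s(P)$ tending to a point $q$ of that segment. We find that for every side $S$ of type $e$ there is a preimage $\widehat P_0$ of $P_0$ such that $y=x(\widehat P_0)$ satisfies \eqref{OnLine} for infinitely many $q$. So $\Lambda(\widehat P_0)$ is the line through $S$.
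\end{proof}

\subsection{The Aztec diamond, astroidal domains and the hexagon}\label{Sect:Examples}
The cyclic polygons of order $1$ include the Aztec diamond and the astroidal domains of \cite{BBG}. They are always in general position, since consecutive side lines meet only at their common corner and the corners are distinct. Theorems \ref{Main} and \ref{Cyclic} give $D=1$ and $b=0$, which extends \cite[Thm.~5.3]{Pi} as follows.

\begin{corollary}
For arbitrary weights, the arctic curve of a cyclic polygon of order $1$ is irreducible of degree $6g+2\cdot\p-6$. It has $4g-4+\p$ cusps and encloses $g$ smooth regions.
\end{corollary}

For lozenge tilings with arbitrary (quasi-)periodic weights $N$ is a triangle, and a hexagon with arbitrary side lengths is cyclic of order $2$. It is in general position because, by convexity, no point of $\bO$ lies on three side lines. Hence $D=2$, and \eqref{bcount} leaves only three possibilities.

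\begin{theorem}
For any hexagon and any positive (quasi-)periodic weights, exactly one of the following holds.
\begin{enumerate}[(a)]
\item The rough region is connected, and the double cover of $\cR$ has exactly two ramification points, which are complex conjugate. There are $2g$ smooth regions, and the arctic curve is irreducible of degree $2d_0+2$.
\item The rough region is connected, $g\ge1$, and the double cover is unramified. There are $2g-1$ smooth regions, and the arctic curve is irreducible of degree $2d_0$.
\item The rough region has two components, each a copy of $\cR_+$. There are $2g$ smooth regions, and the arctic curve is the union of two irreducible curves of degree $d_0$.
\end{enumerate}
\end{theorem}

All three cases occur: (a) and (b) in \cite{BB24}, (b) also in \cite{vHK}, and (c) in the low temperature regime of \cite{CDKL}. The theorem shows that this list is complete.

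\begin{remark}
For polygons that are not cyclic, the inequality $D\le M-\chi(\Omega)$ cannot be replaced by an equality. Cutting a small lozenge out of a frozen corner of the uniformly weighted hexagon produces a tight octagon with $M=4$. Its rough region is still the ellipse, so $D=2$. We do not determine $D$ from the boundary data in such cases, nor do we decide which weights lead to which value of $b$. The formulas of Theorem \ref{Main} hold regardless.
\end{remark}

\end{document}
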